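\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\let\Re=\undefined \DeclareMathOperator{\Re}{Re}
\let\Im=\undefined \DeclareMathOperator{\Im}{Im}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\negl}{O(n^{-\infty})}
\newcommand{\atom}{\boldsymbol\delta}

\begin{document}
\title{The sharp constant in Steklov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\delta\in(0,1)$, let $M_{n,\delta}$ be the largest uniform norm of the $n$-th orthonormal polynomial of a probability measure on the unit circle whose density is at least $\delta/(2\pi)$. Aptekarev, Denisov, and Tulyakov showed that $M_{n,\delta}$ has order $\sqrt n$. We prove that, for every $\delta$,
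\[
M_{n,\delta}=C_\delta\, n^{1/2}+C'_\delta\, n^{1/4}+o(n^{1/4}),
\]
and compute both constants. We also find the limit of the extremal measures, and show that the elementary bound $\sqrt{(n+1)/\delta}$ is asymptotically exact if and only if $\delta\to0$.
\end{abstract}
\maketitle

\part*{Introduction.}

Let $m$ be the normalized Lebesgue measure on the unit circle $\T$. For $\delta\in(0,1)$, the Steklov class $S_\delta$ consists of the probability measures $\sigma$ with $\sigma\ge\delta m$. Denote their orthonormal polynomials by $\phi_n(z,\sigma)$. Working on an interval, Steklov \cite{St} conjectured in 1921 that a positive lower bound on the weight keeps the orthonormal polynomials bounded at interior points. Rakhmanov \cite{R1} found a counterexample by passing to the circle. In \cite{R2}, he studied the extremal problem
\[
M_{n,\delta}=\sup_{\sigma\in S_\delta}\|\phi_n(\cdot,\sigma)\|_{L^\infty(\T)}=\sup_{\sigma\in S_\delta}|\phi_n(1,\sigma)|
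\]
and proved that $M_{n,\delta}\gtrsim\sqrt{n/\ln^3n}$ for small $\delta$. The true order was found by Aptekarev, Denisov, and Tulyakov.

\begin{theorem}[\cite{ADT}]
For every $\delta\in(0,1)$ there is $C(\delta)>0$ such that
\begin{equation}\label{adt}
C(\delta)\sqrt n<M_{n,\delta}\le\sqrt{(n+1)/\delta}.
\end{equation}
\end{theorem}

They also obtained the bound $M_{n,\delta}\le\delta^{-1/2}(1+\sqrt{n(1-\delta)/\delta})$, proved that every maximizer is the sum of $\delta m$ and at most $n$ point masses, and asked for an explicit description of the maximizers. Related work concerns the number of masses \cite{D1}, the Schur parameters \cite{DR1}, and other classes of weights \cite{AAD,D2,DR2}. See the survey \cite{ADT2} and the recent account in \cite[Section 1.2]{BN}. To our knowledge, these bounds on $M_{n,\delta}$ have not been improved, and it was not known whether $M_{n,\delta}/\sqrt n$ converges.

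We determine the limit and the next term. For $\lambda>0$, let $w_\lambda(x)\ge1$ be the root of the cubic equation
\begin{equation}\label{cubic}
w^2(2w-1)=\max\Bigl(1,\frac{\lambda^2}{\sin^2x}\Bigr).
\end{equation}
Define $\lambda_\delta>0$ and $L(\delta)$ by
\begin{equation}\label{defL}
\frac2\pi\int_0^{\pi/2}w_{\lambda_\delta}(x)\,dx=\frac1\delta,\qquad
L(\delta)=\frac2\pi\int_0^{\pi/2}\arccos\Bigl(1-\frac1{w_{\lambda_\delta}(x)}\Bigr)\frac{dx}{\sin x},
\end{equation}
and put
\[
C_\delta=\frac{e^{-L(\delta)/2}}{\sqrt\delta},\qquad \varkappa=\frac{16\sqrt\pi}{\Gamma(1/4)^2}.
\]

\begin{theorem}\label{main}
For every $\delta\in(0,1)$,
\[
M_{n,\delta}=C_\delta\sqrt n\,\Bigl(1+\frac{\varkappa}{(\lambda_\delta n)^{1/4}}+o(n^{-1/4})\Bigr),\qquad n\to\infty.
\]
\end{theorem}

\begin{theorem}\label{shape}
Let $\delta\in(0,1)$ and $\sigma_n\in S_\delta$. If $|\phi_n(1,\sigma_n)|/M_{n,\delta}\to1$, then $\sigma_n$ converges weakly to
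$\delta\,w_{\lambda_\delta}(\theta/2)\,d\theta/(2\pi)$.
\end{theorem}

\begin{theorem}\label{unif}
We have
\[
\lim_{n\to\infty}\ \sup_{0<\delta<1}\Bigl|\frac{\delta M_{n,\delta}^2}{n+1}-e^{-L(\delta)}\Bigr|=0.
\]
In particular, $M_{n,\delta_n}=(1+o(1))\sqrt{(n+1)/\delta_n}$ if and only if $\delta_n\to0$.
\end{theorem}

The last asymptotics was obtained in \cite[Section 2]{ADT} for $\delta_n=o(1/n)$.
\smallskip

{\bf Remark.} The density in Theorem \ref{shape} grows like $|\theta|^{-2/3}$ at $z=1$. It changes type at the value $\delta_*\approx0.49$ for which $\lambda_\delta=1$. If $\delta<\delta_*$, it stays strictly above the Steklov bound. If $\delta>\delta_*$, it equals that bound on an arc around $z=-1$.

{\bf Remark.} Let $\mathsf G$ be Catalan's constant and $I=\Gamma(1/6)/(\sqrt\pi\,\Gamma(2/3))$. We show in Appendix B that
\begin{equation}\label{ends}
C_\delta=\delta^{-1/2}-\sqrt{I^3/2}+o(1)\quad(\delta\to0),\qquad
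C_\delta=\bigl(\tfrac12e^{-4\mathsf G/\pi}+o(1)\bigr)\sqrt{1-\delta}\quad(\delta\to1).
\end{equation}

Let us describe the method. If $|\phi_n(1)|$ has order $\sqrt n$, then a fixed part of the measure $|\phi_n|^2\sigma$ concentrates at $z=1$. The study of this measure through its Carath\'eodory function goes back to Khrushchev \cite{Kh}. We use a version of that function on the double cover of $\T$ and show that Steklov's condition bounds its argument in terms of the local density of $\sigma$. This leads to a convex problem whose value is $L(\delta)$. For the second term, we also use the identity behind the formula of Richter and Sundberg \cite{RS} for the local Dirichlet integral.

For the lower bound, we add $n$ point masses to the Lebesgue measure. Inserting masses was Rakhmanov's idea \cite{R1}. Our measure is a deformation of the one in \cite[Section 2]{ADT}, which has equal masses at the nontrivial roots of unity. We vary the nodes and the masses together, in such a way that the polynomial remains explicit up to a negligible error.

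Part 1 solves two limiting variational problems. Parts 2 and 3 prove the upper and the lower bound in Theorem \ref{main}, in the equivalent form
\begin{equation}\label{goal}
\ln\frac{\delta M_{n,\delta}^2}{n+1}=-L(\delta)+2\varkappa(\lambda_\delta n)^{-1/4}+o(n^{-1/4}).
\end{equation}
Theorems \ref{shape} and \ref{unif} are deduced in Part 4. Auxiliary calculations are collected in two Appendixes.
\smallskip

We use the following notation: $N=n+1$, $d=2n+1$, $\phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}$, and
\[
D(\zeta)=\sum_{j=0}^d\zeta^j,\qquad \av f=\frac1\pi\int_{-\pi/2}^{\pi/2}f(x)\,dx,\qquad K_n(\xi,z)=\sum_{j=0}^n\overline{\phi_j(\xi)}\phi_j(z),
\]
\[
\CC[\nu](\zeta)=\int_\T\frac{\xi+\zeta}{\xi-\zeta}\,d\nu(\xi),\qquad
\PP[\nu](\zeta)=\int_\T\frac{1-|\zeta|^2}{|\xi-\zeta|^2}\,d\nu(\xi).
\]
The unit mass at $\xi$ is $\atom_\xi$. The \emph{lift} of a measure on $\T$ is the measure invariant under $\zeta\mapsto-\zeta$ whose image under $\zeta\mapsto\zeta^2$ is the given one. A quantity is $\negl$ if it is $O(n^{-K})$ for every $K$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Constants may depend on $\delta$, and $n$ is assumed to be large.

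\part{Variational problems in the limit}

\section{The outer and the inner problem.}

Put $\vartheta(w)=\arccos(1-1/w)$ for $w\ge1$. Then
\[
\vartheta'(w)=-\frac1{w\sqrt{2w-1}},\qquad \sin\vartheta(w)=\frac{\sqrt{2w-1}}w,\qquad \tan\frac{\vartheta(w)}2=\frac1{\sqrt{2w-1}}.
\]
So $\vartheta$ is decreasing and strictly convex, and $\vartheta(w)=\sqrt{2/w}\,(1+O(1/w))$. By \eqref{cubic},
\begin{equation}\label{wsize}
0\le w_\lambda(x)-\Bigl(\frac{\lambda^2}{2\sin^2x}\Bigr)^{1/3}\le1.
\end{equation}
Hence $\av{w_\lambda}$ increases continuously and strictly from $1$ to $\infty$, and $\lambda_\delta$ is well defined. By dominated and monotone convergence, $L(\delta)=\av{\vartheta(w_{\lambda_\delta})/|\sin x|}$ is positive, continuous and increasing, with $L(0+)=0$ and $L(1-)=\infty$.

\begin{lemma}\label{outer}
The minimum
\[
\ell_\lambda(x)=\min_{w\ge1}\Bigl(\frac{\vartheta(w)}{|\sin x|}+\frac w\lambda\Bigr)
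\]
is attained only at $w=w_\lambda(x)$. Locally uniformly in $\lambda>0$, we have $\ell_\lambda(x)=3(2\lambda\sin^2x)^{-1/3}+O(1)$. Moreover,
\begin{equation}\label{dual}
\av{\ell_\lambda}-\frac1{\lambda\delta}\le L(\delta),\quad\text{with equality for }\lambda=\lambda_\delta.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the formula for $\vartheta'$, and the second from \eqref{wsize}. For \eqref{dual}, test the minimum with $w=w_{\lambda_\delta}(x)$ and integrate.
\end{proof}

The second problem describes a neighborhood of $z=1$ of size $n^{-3/4}$. Let
\[
\Xi(g)=g^2-1-2\ln g\ge0,\qquad W(y)=\min_{g>0}\Bigl(\frac{\Xi(g)}{y^2}+\frac2g\Bigr),
\]
and, for real $y$, let $g_0(y)\ge1$ be the root of $g^3-g=y^2$. Notice that $g_0(y)\ge|y|^{2/3}$.

\begin{lemma}\label{inner}
We have $W=3/g_0-2y^{-2}\ln g_0$ and $0<W(y)\le\min(2,3|y|^{-2/3})$. Also,
\begin{equation}\label{J}
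J:=\int_0^\infty\bigl(3y^{-2/3}-W(y)\bigr)dy=\sqrt2\,\pi\varkappa.
\end{equation}
\end{lemma}

\begin{proof}
The derivative in $g$ of the expression being minimized is $2(g^3-g-y^2)/(gy)^2$. So the minimum is attained at $g_0$, which gives the formula and the bound $3|y|^{-2/3}$. Testing with $g=1$ gives $W\le2$. The integral is evaluated in Appendix B.
\end{proof}

To match the two problems, we take a parameter $c\asymp1/n$ and set
\begin{equation}\label{scales}
A=(\lambda c)^{-1/2}\asymp n^{1/2},\qquad \e=2^{-1/2}\lambda^{1/4}c^{3/4}\asymp n^{-3/4}.
\end{equation}
Then
\begin{equation}\label{rel}
\frac c{2\e^2}=A,\qquad A\e^{2/3}=(2\lambda)^{-1/3},\qquad \frac2\pi A\e J=2\varkappa\Bigl(\frac c\lambda\Bigr)^{1/4}.
\end{equation}
For $|x|\le\pi/2$, and with either $y=x/\e$ or $y=\e^{-1}\sin x$, we get
\begin{equation}\label{match}
\ell_\lambda(x)=3A|y|^{-2/3}+O(1),\qquad AW(y)\le \frac{3A}{g_0(y)}\lesssim\min(\sqrt n,|x|^{-2/3}).
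\end{equation}

\part{The proof of Theorem \ref{main}: the upper bound}

\section{Steklov's condition as a bound on the argument.}

In this part, $\lambda=\lambda_\delta$, and all estimates are uniform in $\sigma\in S_\delta$. Put
\[
\tau=\frac{\delta|\phi_n(1,\sigma)|^2}N,\qquad r=1-\frac{\ln^2n}n,\qquad h=n^{-0.7},\qquad s=1-h.
\]
Thus $r^d=\negl$. Let $\rho=m+\mu$, $\mu\ge0$, be the lift of $\sigma/\delta$. Choose $\alpha\in\T$ with $\alpha\phi_n^*(1)>0$ and consider
\[
E(\zeta)=\sqrt{\delta/2}\,\bigl(\alpha\phi_n^*(\zeta^2)+\bar\alpha\zeta\phi_n(\zeta^2)\bigr)=e_d\zeta^d+\dots
\]
We have $E=\zeta^d\bar E$ on $\T$ and $E(1)=\sqrt{2N\tau}$. Even and odd functions are orthogonal in $L^2(\rho)$, so the orthogonality relations for $\phi_n$ and $\phi_n^*$ give
\begin{equation}\label{orth}
\int|E|^2d\rho=1,\qquad \int\xi^j\bar E\,d\rho=0\quad(0<j<d),\qquad e_d\int\xi^d\bar E\,d\rho=\frac12.
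\end{equation}
Define
\[
H=\CC[|E|^2\rho],\qquad p(\zeta)=\int\frac{\overline{E(\xi)}\,d\rho(\xi)}{1-\zeta\bar\xi},\qquad w(x)=\PP[\rho](re^{ix}).
\]
The function $w\ge1$ is $\pi$-periodic and $\av w=1/\delta$. On the circle $|\zeta|=r$, the functions $E,p,H,w$ are $O(n)$, and $\Re H\ge(1-r)/2$.

\begin{lemma}[The Sector Lemma]\label{sector}
We have $H=2Ep$. At $\zeta=re^{ix}$,
\begin{gather}
|p-\bar E|^2\le(w-1)\,\PP[|E|^2\mu]+\negl,\label{CS}\\
|\arg H|\le\frac\pi2-\vartheta(w)+\negl.\label{arg}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{orth},
\[
\frac{H(\zeta)+1}2-E(\zeta)p(\zeta)=\int\xi\,\frac{E(\xi)-E(\zeta)}{\xi-\zeta}\,\overline{E(\xi)}\,d\rho=\frac12,
\]
so $H=2Ep$. The Poisson kernel equals $(1-\zeta\bar\xi)^{-1}+\sum_{j\ge1}\bar\zeta^j\xi^j$. Therefore \eqref{orth} also gives $\PP[\bar E\rho]=p+\negl$, that is, $\PP[\bar E\mu]=p-\bar E+\negl$. Since $\PP[\mu]=w-1$, the Cauchy--Schwarz inequality yields \eqref{CS}.

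Next, every polynomial $Q$ with $Q=\xi^d\bar Q$ on $\T$ satisfies
\begin{equation}\label{bessel}
\PP[|Q|^2m](\zeta)\ge\frac{2|Q(\zeta)|^2}{1+|\zeta|^d}.
\end{equation}
Indeed, in $L^2$ of the harmonic measure at $\zeta$, the Gram matrix of $1$ and $\xi^d$ has norm $1+|\zeta|^d$, and the inner products of $Q$ with these two functions are $Q(\zeta)$ and $\overline{Q(\zeta)}$.

Now $\Re H=\PP[|E|^2m]+\PP[|E|^2\mu]$ and $|p-\bar E|^2=|p|^2+|E|^2-\Re H$. From \eqref{CS} and \eqref{bessel},
\[
w\Re H+\negl\ge|p|^2+(2w-1)|E|^2\ge\sqrt{2w-1}\,|H|.
\]
Division by $w|H|$ gives $\cos\arg H\ge\sin\vartheta(w)-\negl$, and \eqref{arg} follows.
\end{proof}

We will use the cutoff
\[
k(x)=\frac{h^2}{|e^{ix}-s|^2}=\frac{h^2}{h^2+s|1-e^{ix}|^2}\le1.
\]
It satisfies $\av k\lesssim h$ and $\av{k|x|^{-2/3}}\lesssim h^{1/3}$.

\begin{lemma}
We have
\begin{equation}\label{conj}
\ln\Bigl(\frac{1-s}{1+s}\Re H(rs)\Bigr)\le-\av{(1-k)\frac{\vartheta(w)}{|\sin x|}}+\negl.
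\end{equation}
\end{lemma}

\begin{proof}
The conjugate Poisson kernel is $2s\sin x/|e^{ix}-s|^2=(1-k)\cot(x/2)$, and the mean of its modulus is $\frac2\pi\ln\frac{1+s}{1-s}$. Since $H(0)=1$, the bound \eqref{arg} gives
\begin{align*}
\ln|H(rs)|&=\frac1{2\pi}\int_{-\pi}^\pi(1-k)\cot\frac x2\,\arg H(re^{ix})\,dx\\
&\le\ln\frac{1+s}{1-s}-\frac1{2\pi}\int_{-\pi}^\pi(1-k)\Bigl|\cot\frac x2\Bigr|\vartheta(w)\,dx+\negl.
\end{align*}
Pair $x\in[-\pi/2,\pi/2]$ with $x+\pi$, and use $k(x+\pi)\le k(x)$ and $|\cot\frac x2|+|\tan\frac x2|=2/|\sin x|$.
\end{proof}

To relate the left hand side of \eqref{conj} to $\tau$, we split off the peak of $E$:
\[
E=aD+E_1,\qquad a=\sqrt{\tau/(2N)},\qquad G=\CC\bigl[|E_1|^2m+|E|^2\mu\bigr].
\]
Then $E_1(1)=0$, $E_1=\xi^d\bar E_1$ on $\T$, and $|E_1|^2\le\Re G$ in the disk. The function $\bar DE_1=(\xi^{-d}-\xi)E_1/(1-\xi)$ is real on $\T$, and $E_1/(1-\xi)$ is a polynomial of degree less than $d$. Therefore
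\begin{equation}\label{Hsplit}
H(\zeta)=\tau\frac{1+\zeta}{1-\zeta}-\frac{2a^2\zeta(1-\zeta^{2N})}{(1-\zeta)^2}-\frac{4a\zeta E_1(\zeta)}{1-\zeta}+G(\zeta),
\end{equation}
where the first two terms are $\CC[a^2|D|^2m]$ and the third is $\CC[2a\bar DE_1m]$. In particular, $G(0)=1-\tau$. Set
\[
B=\frac{1-s}{1+s}\Re G(rs)=\frac1{2\pi}\int_{-\pi}^\pi k\Re G(re^{ix})\,dx\le1,\qquad
\Delta=\frac{\ln^2n}{nh}+\sqrt{\frac B{nh}}.
\]
As $|E_1(rs)|^2\le2B/h$, the formula \eqref{Hsplit} implies
\begin{equation}\label{peak}
\frac{1-s}{1+s}\Re H(rs)=\tau+B+O(\Delta).
\end{equation}

\section{Upper bounds: fixed $\delta$.}

\begin{theorem}\label{upper}
Uniformly in $\sigma\in S_\delta$, we have $\ln\tau\le-L(\delta)+2\varkappa(\lambda n)^{-1/4}+o(n^{-1/4})$.
\end{theorem}

\begin{proof}
We may assume that $\tau\ge e^{-L(\delta)}$, so that $a\asymp n^{-1/2}$. Take $c=1/N$ in \eqref{scales} and let $y=x/\e$.
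\smallskip

{\bf 1. The main term.} Insert $\vartheta(w)/|\sin x|\ge\ell_\lambda-w/\lambda$ into \eqref{conj}. By \eqref{peak} and the equality in \eqref{dual},
\[
\ln\bigl(\tau+B+O(\Delta)\bigr)\le-L(\delta)+\av{k\ell_\lambda}-\av{kw}/\lambda+\negl.
\]
Since $\av{k\ell_\lambda}\lesssim h^{1/3}$, we get $B\lesssim h^{1/3}+\Delta$. Hence $B\lesssim h^{1/3}=n^{-7/30}$ and $\Delta\lesssim n^{-4/15}$. Expanding the logarithm, we arrive at
\begin{equation}\label{step1}
\ln\tau\le-L(\delta)+\av{k\ell_\lambda}-\Bigl(\frac B\tau+\frac{\av{kw}}\lambda\Bigr)+o(n^{-1/4}).
\end{equation}
It remains to bound the expression in parentheses from below.
\smallskip

{\bf 2. A local Dirichlet integral.} Let
\[
\gamma(\zeta)=1+a^{-1}(1-\zeta)E_1(r\zeta),\qquad g(x)=|\gamma(e^{ix})|,\qquad \Psi=\Re\gamma-1-\ln|\gamma|.
\]
Then $|\gamma-1|^2=\Xi(|\gamma|)-2\Psi$ and $1\le\|\gamma\|_{L^\infty(\T)}\lesssim n$. The function $\Psi$ is superharmonic and, for fixed $n$, it is $O(|1-\zeta|^2)$ near $\zeta=1$. Letting $t\uparrow1$ in $\int\Psi|\xi-t|^{-2}dm\le\Psi(t)/(1-t^2)$, we find that $\int\Psi|1-\xi|^{-2}dm\le0$. Since $k|1-\xi|^{-2}=|1-\xi|^{-2}-s|\xi-s|^{-2}$ for $\xi=e^{ix}$,
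\[
a^2\int\frac{k\Psi\,dm}{|1-\xi|^2}\le-\frac{a^2s}{1-s^2}\PP[\Psi m](s)
\le\frac{a^2}h\bigl(|\gamma(s)-1|+\ln\|\gamma\|_{L^\infty(\T)}\bigr)\lesssim\Delta.
\]
As $\Xi\ge0$ and $|1-e^{ix}|\le|x|$, this gives
\[
\frac1{2\pi}\int_{-\pi}^\pi2k\,|E_1(re^{ix})|^2dx\ge a^2\av{k\,\Xi(g)/x^2}-O(\Delta).
\]
From now on, $E,E_1,p,H,G$ are evaluated at $re^{ix}$ unless another argument is shown. By \eqref{CS} and \eqref{bessel},
\[
\Re G\ge2|E_1|^2+|p-\bar E|^2/w-\negl.
\]
We also have
\[
\frac{a^2}{\tau x^2}=\frac A{y^2},\qquad
\frac{|p-\bar E|^2}{2\tau w}+\frac w\lambda\ge\frac{2Aa}\tau|p-\bar E|.
\]
Consequently,
\begin{equation}\label{step2}
\frac B\tau+\frac{\av{kw}}\lambda\ge A\av{kZ}-O(\Delta),\qquad Z=\frac{\Xi(g)}{y^2}+\frac{2a}\tau|p-\bar E|\ge0.
\end{equation}

{\bf 3. Comparison with the inner problem.} Put $\eta=n^{-0.03}$ and
\[
\Omega=\{x:\ n^{-0.9}\le|x|\le\eta,\ |xG|\le\eta\}.
\]
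On $\Omega$, the quantities $(1-r)/|x|$, $a^2/|x|$ and $a|E_1|\le a|G|^{1/2}$ are $o(\eta)$. So \eqref{Hsplit} and the definition of $\gamma$ give
\[
xH=2i\tau+O(\eta),\qquad a^{-1}(1-e^{ix})E=\gamma(e^{ix})+o(\eta).
\]
Since $2|E|\,|p-\bar E|=\bigl|H-2|E|^2\bigr|\ge|\Im H|$, we obtain
\[
Z\ge\frac{\Xi(g)}{y^2}+\frac{2-O(\eta)}{g+\eta}\ge(1-O(\eta))W(y),\qquad x\in\Omega.
\]
The last inequality follows from the definition of $W$ if $g\ge1$, and from $W\le2$ if $g<1$.

By \eqref{match}, $\eta A\av{kW}\lesssim\eta h^{1/3}=o(n^{-1/4})$. The sets $|x|<n^{-0.9}$ and $|x|>\eta$ contribute $O(n^{-0.4})$ to $A\av{kW}$. On the rest of the complement of $\Omega$,
\[
AW\lesssim|x|^{-2/3}\le\eta^{-2/3}|G|^{2/3}\le2\eta^{-2/3}\Re\bigl(G^{2/3}\bigr).
\]
The last function is harmonic, so this set contributes $O(\eta^{-2/3}h|G(rs)|^{2/3})$. The Schwarz formula and the Cauchy--Schwarz inequality give
\[
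|G(rs)|\le\frac1{\pi h}\int_{-\pi}^\pi\sqrt k\,\Re G\,dx\le\frac{2\sqrt B}h.
\]
Thus the contribution is $O(\eta^{-2/3}h^{4/9})=O(n^{-0.29})$. Altogether, $A\av{kZ}\ge A\av{kW}-o(n^{-1/4})$.

We combine this with \eqref{step1}, \eqref{step2} and \eqref{match}. Since $k\le1$ and $W\le3|y|^{-2/3}$,
\[
\ln\tau+L(\delta)\le A\av{k\bigl(3|y|^{-2/3}-W(y)\bigr)}+o(n^{-1/4})\le\frac2\pi A\e J+o(n^{-1/4}).
\]
Now \eqref{rel} finishes the proof.
\end{proof}

\part{The proof of Theorem \ref{main}: the lower bound}

\section{Measure of orthogonality.}

The letters $g,w,E,\rho$ will now denote objects that we construct. Let $c\asymp1/n$ and $b=n^{-0.8}$. Take an even $\pi$-periodic function $g$ with $g(0)=1$ and $g>1$ on $(0,\pi)$, and define
\begin{equation}\label{Tuw}
T=\frac{c(g^2-1)}{2\sin x},\qquad u=2\arctan T,\qquad w=\frac{1+T^2}{2T^2}\,(1-g^{-2}).
\end{equation}
We call $g$ \emph{admissible} if, with constants independent of $n$,
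\begin{itemize}
\item[1.] $\ln g$, $u$ and $w$ extend analytically to the strip $|\Im x|\le2b$, where $\ln g=O(\ln n)$, $u=O(1)$ and $w=O(n)$;
\item[2.] $w\ge1$ on the real line.
\end{itemize}
With $\chi=c/(2\sin x)$, the definitions imply
\begin{equation}\label{alg}
\frac1w=\chi g^2\sin u=1-\cos u+\chi\sin u,\qquad w(0)u'(0)=\frac2c.
\end{equation}
Expand $\ln g=\sum_{j\ge0}v_j\cos2jx$ and $u=\sum_{j\ge0}u_j\sin(2j+1)x$, and put
\[
V(\zeta)=\sum_{j\ge0}v_j\zeta^{2j},\qquad U(\zeta)=\sum_{j\ge0}u_j\zeta^{2j+1},\qquad \psi(x)=Nx-\Im V(e^{ix}).
\]
For $\zeta=e^{ix}$ we have $\Re V=\ln g$ and $\Im U=u$. Also $V(1)=0$. Termwise integration gives
\begin{equation}\label{U1}
U(1)=\av{\frac u{\sin x}},\qquad \psi'(0)=N-V'(1)=N+\av{\frac{\ln g}{\sin^2x}}.
\end{equation}
Moving the contour in the Schwarz formula to $|\xi|=e^{2b}$, we see that
\begin{equation}\label{UV}
V=O(\ln^2n),\qquad U=O(\ln n)\qquad\text{for }|\zeta|\le e^b.
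\end{equation}
By Cauchy's estimate, $\psi'=N(1+o(1))$ uniformly on the real line. So the equations $\psi(x_j)=\pi j$ define nodes $x_j$ with $x_0=0$ and $x_{j+N}=x_j+\pi$. Our measure is
\begin{equation}\label{measure}
\widehat\sigma=m+\sum_{j=1}^n\frac{w(x_j)-1}{\psi'(x_j)}\,\atom_{e^{2ix_j}}\ \ge m.
\end{equation}
Notice that the node $z=1$ carries no mass.

\begin{lemma}[The Quadrature Lemma]\label{quad}
If $g$ is admissible, then
\begin{equation}\label{mass}
\widehat\sigma(\T)=\av w-\frac{w(0)-1}{\psi'(0)}+\negl.
\end{equation}
If, in addition,
\begin{equation}\label{balance}
c\bigl(\psi'(0)+u'(0)/2\bigr)=1,
\end{equation}
then
\begin{equation}\label{value}
|\phi_n(1,\widehat\sigma)|^2=c^{-1}e^{-U(1)}\bigl(1+\negl\bigr).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1. The quadrature.} Write $\zeta=e^{ix}$ and put
\[
\Theta=e^{2i\psi}=\zeta^{2N}e^{V(1/\zeta)-V(\zeta)},\qquad
\omega=\sum_{j=0}^{2N-1}\frac{\atom_{e^{ix_j}}}{2\psi'(x_j)}.
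\]
Poisson summation in the variable $\psi$ gives $\int f\,d\omega=\sum_{k\in\mathbb Z}\int f\Theta^kdm$ for smooth $f$.

Suppose that $f$ is analytic and bounded by $\exp(O(\ln^2n))$ for $e^{-b}\le|\zeta|\le e^b$, and let $0\le l<d$. If $k\ne0,1$, then $|2kN-l|\ge|k|N$. Moving the contour to one of the circles $|\zeta|=e^{\pm b}$ and using \eqref{UV}, we bound $|\int f\zeta^{-l}\Theta^kdm|$ by $\exp(-|k|(Nb-O(\ln^2n)))$. When $l=0$, this applies to $k=1$ as well. Since $Nb\ge n^{0.2}$,
\begin{equation}\label{qf}
\int f\zeta^{-l}d\omega=\int f\zeta^{-l}(1+\Theta)\,dm+\negl,\qquad \int f\,d\omega=\int f\,dm+\negl.
\end{equation}
The lift $\rho$ of $\widehat\sigma$ is $m+(w-1)\omega$ with the atoms at $\pm1$ removed. Taking $f=w-1$, we get \eqref{mass}.
\smallskip

{\bf 2. Orthogonality.} Let $Y=e^{V-U/2}$ and $X=e^{-V-U/2}$. On $\T$, define
\[
F=\frac Y{1-\zeta},\qquad E=F+\zeta^d\bar F=\frac{Y-\zeta^{2N}\bar Y}{1-\zeta},\qquad q=(w-1)(1-e^{iu})F.
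\]
Since $\Theta e^{iu}Y=\zeta^{2N}\bar Y$, we have
\begin{equation}\label{EF}
\zeta^d\bar F=-\Theta e^{iu}F,\qquad E=(1-\Theta e^{iu})F.
\end{equation}
Thus $(w-1)E=q$ at every atom of $\omega$ other than $\zeta=1$. The function $q$ vanishes at $\zeta=-1$. Its singularity at $\zeta=1$ is removable, and by \eqref{alg} and \eqref{balance} its value there is $(w(0)-1)u'(0)Y(1)=2\psi'(0)Y(1)$. Hence
\[
E\rho=Em+q\omega-Y(1)\atom_1.
\]
Applying \eqref{qf} to $f=q$, we obtain
\begin{equation}\label{mom0}
\int\zeta^{-l}E\,d\rho=\int\zeta^{-l}(E+q+q\Theta)\,dm-Y(1)+\negl,\qquad 0\le l<d.
\end{equation}

Put $R=F+q=(w-(w-1)e^{iu})F$. By \eqref{EF}, $E+q+q\Theta=R+\zeta^d\bar R$. Using \eqref{alg}, the identity $Ye^{iu}g^{-2}=\bar X$, and $-2i\sin x=(1-\zeta)(1+\bar\zeta)$, we compute
\[
R=Fe^{iu}\,w\sin u\,(\chi-i)=\frac{\bar X}{1-\zeta}\Bigl(1-\frac i\chi\Bigr)
=\bar X\Bigl(\frac1{1-\zeta}+\frac{1+\bar\zeta}c\Bigr).
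\]
Therefore
\[
R+\zeta^d\bar R=X(1)D+\bar R_1+\zeta^dR_1,\qquad
R_1=\zeta\,\frac{X-X(1)}{\zeta-1}+\frac{(1+\zeta)X}c.
\]
Here $R_1$ is analytic in the closed disk, $R_1(0)=X(0)/c>0$, and $X(1)=Y(1)$. So \eqref{mom0} becomes
\begin{equation}\label{mom}
\int E\,d\rho=\frac{X(0)}c+\negl,\qquad \int\zeta^{-l}E\,d\rho=\negl\quad(0<l<d).
\end{equation}

{\bf 3. The value at $z=1$.} If $Y=\sum y_j\zeta^j$, then $E=\sum y_j(\zeta^j-\zeta^{2N-j})/(1-\zeta)$. By \eqref{UV}, $|y_j|\le\exp(O(\ln^2n)-jb)$, so the terms with $j>N$ add up to $\negl$ uniformly on $\T$. The other terms form a polynomial of degree at most $d$. Write its even part as $Q(\zeta^2)$, where $\deg Q\le n$. By \eqref{EF} and \eqref{balance}, $E(1)=2Y(1)/c$ and $E(-1)=0$. Thus
\[
Q(0)=Y(0),\qquad Q(1)=Y(1)/c+\negl.
\]
Let $P=Q-c^{-1}X(0)K_n(0,\cdot)$, where the kernel corresponds to $\widehat\sigma$. The relations \eqref{mom} with even $l$ say that $\int P\bar z^jd\widehat\sigma=\negl$ for $0\le j\le n$. Hence
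\[
\|P\|^2_{L^2(m)}\le\|P\|^2_{L^2(\widehat\sigma)}\le\|P\|_{L^2(m)}\cdot\negl,
\]
and $P=\negl$ in the closed disk. The numbers $X(0)$, $Y(0)$, $Y(1)$ lie between $n^{-C}$ and $n^C$, and $X(0)Y(0)=1$. The standard identity $K_n(0,z)=\phi_n^*(0)\phi_n^*(z)$ (see \cite{Si}) now gives
\[
|\phi_n(1,\widehat\sigma)|^2=\frac{|K_n(0,1)|^2}{K_n(0,0)}
=\frac{c\,|Q(1)|^2}{X(0)Q(0)}\bigl(1+\negl\bigr)=\frac{Y(1)^2}c\bigl(1+\negl\bigr).
\]
This is \eqref{value}.
\end{proof}

\section{Lower bounds: fixed $\delta$.}

\subsection{The choice of parameters}
Let $(\lambda,c)$ range over the rectangle
\[
\Pi=[\lambda_\delta/2,\,2\lambda_\delta]\times[1/(2N),\,2/N].
\]
All estimates below are uniform on $\Pi$, and $A,\e$ are given by \eqref{scales}. Put
\[
T_*=\tan\frac{\vartheta(w_\lambda)}2\le1,\qquad \beta_*=\Bigl(\frac{2\lambda}{|\sin x|}\Bigr)^{1/3}T_*,\qquad\text{so that}\quad w_\lambda=\frac{1+T_*^2}{2T_*^2}.
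\]
If $|\sin x|\ge\lambda$, then $T_*=1$. If $|\sin x|\le\lambda$, then \eqref{cubic} reads
\[
T_*^2(1+T_*^2)^{-2/3}=\bigl(|\sin x|/(2\lambda)\bigr)^{2/3}.
\]
In that range, $T_*^2$ is a Lipschitz function of $|\sin x|^{2/3}$ and $\beta_*=(1+T_*^2)^{1/3}$. Thus $\beta_*$ is even, $\pi$-periodic and H\"older continuous with exponent $2/3$. Moreover, $\beta_*\asymp1$ and $\beta_*(0)=1$.

Let $\beta$ be the Fej\'er mean of $\beta_*$ of order $[n^{0.6}]$, multiplied by $1-n^{-1/3}$. Then
\begin{equation}\label{beta}
\beta/\beta_*=1-n^{-1/3}+O(n^{-0.4}).
\end{equation}
We choose
\[
g^2=1+\beta\,(g_0^2-1),\qquad g_0=g_0(y),\qquad y=\e^{-1}\sin x.
\]
Clearly $g\asymp g_0$. From $g_0^3-g_0=y^2$, \eqref{rel} and \eqref{Tuw}, we get
\begin{equation}\label{Tw}
T=\frac{A\beta\sin x}{g_0},\qquad w=\frac{\lambda A(1+T^2)g_0}{\beta g^2},\qquad
|T|=\frac\beta{\beta_*}\,T_*\,(1-g_0^{-2})^{1/3}.
\end{equation}
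In particular, $|T|\le1-n^{-1/3}/2$ and $w\asymp A/g_0$. Also, $w(0)$ and $u'(0)$ are positive and $O(\sqrt n)$.

The first condition of admissibility is checked in Appendix A. For the second, let $|x|\le\pi/2$ and notice that
\begin{equation}\label{gsmall}
g^{-2}\asymp g_0^{-2}\lesssim n^{-1}|x|^{-4/3}.
\end{equation}
If $|x|\le n^{-1/4}$, then $g_0\lesssim n^{1/3}$ and $w\gtrsim n^{1/6}$. Otherwise, \eqref{Tuw} gives
\[
w\ge\frac{1-g^{-2}}{|T|}\ge\frac{1-O(n^{-2/3})}{1-n^{-1/3}/2}>1.
\]
So $g$ is admissible.

\begin{lemma}\label{cost}
Let $\Lambda=\dfrac u{\sin x}-\dfrac{c\ln g}{\sin^2x}+\dfrac w\lambda$. Then
\[
\av w=\av{w_\lambda}+o(1),\qquad \av\Lambda=\av{\ell_\lambda}-2\varkappa(c/\lambda)^{1/4}+o(n^{-1/4}).
\]
\end{lemma}

\begin{proof}
First let $n^{-1/2}\le|x|\le\pi/2$. By \eqref{beta}--\eqref{gsmall}, the ratios $|T|/T_*$, $|u|/\vartheta(w_\lambda)$ and $w/w_\lambda$ are all $1+O(n^{-1/3})$. Hence
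\[
\Lambda=\ell_\lambda\bigl(1+O(n^{-1/3})\bigr)+O\Bigl(\frac{\ln n}{nx^2}\Bigr),
\]
and this region contributes $O(n^{-1/3})$ to $\av{\ell_\lambda-\Lambda}$ and to $\av{w-w_\lambda}$.

Now let $|x|\le n^{-1/2}$. Here $w$ and $w_\lambda$ are $O(|x|^{-2/3})$, which completes the proof of the first claim. We have $\beta=1+O(n^{-1/3})$ and $T^2=O(n^{-1/3})$. By concavity of the logarithm, $\ln g/\ln g_0$ lies between $1$ and $\beta$. So, up to factors $1+O(n^{-1/3})$, the three terms of $\Lambda$ are
\[
2A/g_0,\qquad -2Ay^{-2}\ln g_0,\qquad A/g_0.
\]
By Lemma \ref{inner} and \eqref{match}, each of them is $O(|x|^{-2/3})$, and their sum is $AW(y)$. Therefore
\[
\ell_\lambda-\Lambda=A\bigl(3|y|^{-2/3}-W(y)\bigr)+O\bigl(1+n^{-1/3}|x|^{-2/3}\bigr).
\]
Since $n^{-1/2}/\e\to\infty$, this region contributes $\frac2\pi A\e(J+o(1))$ to $\av{\ell_\lambda-\Lambda}$. It remains to use \eqref{rel}.
\end{proof}

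\subsection{Normalization and the end of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the continuous functions
\[
f_1=\widehat\sigma(\T)-1/\delta,\qquad f_2=c\bigl(\psi'(0)+u'(0)/2\bigr)-1
\]
on $\Pi$. By \eqref{mass}, Lemma \ref{cost}, and the estimates on $\psi'(0)$, $u'(0)$, $w(0)$,
\[
f_1=\av{w_\lambda}-\av{w_{\lambda_\delta}}+o(1),\qquad f_2=cN-1+o(1).
\]
So $f_1$ has opposite signs on one pair of opposite sides of $\Pi$, and $f_2$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem \cite{Ku}, such functions have a common zero. Fix one. The last two formulas show that $\lambda\to\lambda_\delta$ and $cN\to1$ as $n\to\infty$.

Now $\sigma=\delta\widehat\sigma\in S_\delta$, and
\[
\tau:=\delta|\phi_n(1,\sigma)|^2/N=|\phi_n(1,\widehat\sigma)|^2/N.
\]
From \eqref{balance}, \eqref{U1} and $u'(0)>0$, we get $\ln(cN)\le cN-1\le-c\av{\ln g/\sin^2x}$. Lemmas \ref{quad} and \ref{cost} then yield
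\begin{align*}
-\ln\tau&=\av{u/\sin x}+\ln(cN)+\negl\le\av\Lambda-\av w/\lambda+\negl\\
&=\av{\ell_\lambda}-\frac1{\lambda\delta}-2\varkappa(\lambda_\delta n)^{-1/4}+o(n^{-1/4}).
\end{align*}
By \eqref{dual}, this is the lower bound in \eqref{goal}. The upper bound is Theorem \ref{upper}.
\end{proof}

{\bf Remark.} The polynomial $\phi_n$ depends continuously on the moments, and Fej\'er means preserve $S_\delta$. So Theorem \ref{main} remains true if the supremum is taken over smooth weights only.

\part{Applications}

\section{The limit of the extremal measures.}

\begin{proof}[Proof of Theorem \ref{shape}]
We use the notation of Part 2 for $\sigma=\sigma_n$. By Theorem \ref{main}, $\tau\to e^{-L(\delta)}$. Since $B\ge0$ and $\Delta\to0$, the relations \eqref{conj} and \eqref{peak} give
\[
\av{(1-k)\vartheta(w)/|\sin x|}\le L(\delta)+o(1).
\]
Also, $\av{(1-k)w}\le1/\delta$ and $\av{(1-k)\ell_\lambda}\to L(\delta)+1/(\lambda\delta)$. Thus
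\[
\av{(1-k)\Bigl(\frac{\vartheta(w)}{|\sin x|}+\frac w\lambda-\ell_\lambda\Bigr)}\le o(1).
\]
The integrand is nonnegative, and $k(x)\to0$ for $x\ne0$. By Lemma \ref{outer} and strict convexity, $w\to w_\lambda$ in measure. These functions are positive and have the same integral, so the convergence holds in $L^1$. Finally, $\delta w(x)=\PP[\sigma_n](r^2e^{2ix})$ and $r\to1$. Hence every moment of $\sigma_n$ converges to the corresponding moment of $\delta w_\lambda(\theta/2)\,d\theta/(2\pi)$.
\end{proof}

\section{The case when $\delta$ depends on $n$.}

\begin{proof}[Proof of Theorem \ref{unif}]
By scaling,
\[
\delta M_{n,\delta}^2=\sup\bigl\{|\phi_n(1,\nu)|^2:\ \nu\ge m,\ \nu(\T)=1/\delta\bigr\}.
\]
We claim that this quantity is nonincreasing in $\delta$ for $n\ge1$. Given $\nu$, the Blaschke product $z\phi_n/\phi_n^*$ has degree $n+1$, so it takes its value at $1$ at some other point $\xi\in\T$. By the Christoffel--Darboux formula, $K_n(1,\xi)=0$. Add an arbitrary mass at $\xi$. The polynomial $K_n(1,\cdot)$ keeps its reproducing property, while $K_{n-1}(1,1)$ cannot increase. So $|\phi_n(1)|^2=K_n(1,1)-K_{n-1}(1,1)$ does not decrease, and the claim follows.

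The functions $\delta\mapsto\delta M_{n,\delta}^2/N$ are therefore monotone, and they take values in $[0,1]$ by \eqref{adt}. They converge pointwise to $e^{-L(\delta)}$, which is continuous and has limits $1$ and $0$ at the endpoints. Hence the convergence is uniform. The last statement holds because $L(\delta_n)\to0$ if and only if $\delta_n\to0$.
\end{proof}

\part*{Some open problems}

\begin{enumerate}
\item Our results are asymptotic. They leave open the questions from \cite{ADT} about the uniqueness of the maximizer and the exact number of its atoms for fixed $n$. The measures \eqref{measure} suggest that this number is $n$ when $\delta<\delta_*$ and $n$ is large.
\item For $\delta_n\to1$, Theorem \ref{unif} controls only the absolute error. Does $M_{n,\delta_n}/(C_{\delta_n}\sqrt n)\to1$ hold whenever $n(1-\delta_n)\to\infty$?
\end{enumerate}

\part*{Appendix A.}

We check the first condition of admissibility for the function $g$ of Section 5. Take a real $y_0$ and put $g_1=g_0(y_0)$. The substitution $g_0(y)=g_1(1+t)$ turns the equation for $g_0$ into
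\[
(3-g_1^{-2})\,t+3t^2+t^3=(y^2-y_0^2)/g_1^3.
\]
The coefficient of $t$ lies in $[2,3]$. Since $|y_0|\le g_1^{3/2}$, the right hand side is $O(|y-y_0|)$ for $|y-y_0|\le1$. By the inverse function theorem, $g_0$ extends analytically to a disk around $y_0$ whose radius does not depend on $y_0$, and there
\[
g_0(y)=g_0(y_0)\bigl(1+O(|y-y_0|)\bigr).
\]
These extensions agree on the real line, so they define an analytic function in a strip.

Let $|\Im x|\le2b$ and $x'=\Re x$. Since $|\sin x-\sin x'|/\e=O(n^{-0.05})$, the values of $g_0(\e^{-1}\sin x)$ at $x$ and at $x'$ differ by a factor $1+o(1)$. The same is true for $\beta$ by Bernstein's inequality, because $\beta\asymp1$ and $n^{0.6}b\to0$. As $g\asymp g_0$ on the real line, it follows that $g^2(x)=g^2(x')(1+o(1))$. So $\ln g$ is analytic in the strip and is $O(\ln n)$.

The first formula in \eqref{Tw} and $Ab\to0$ give $T(x)=T(x')+o(1)$, where $T(x')\in[-1,1]$. Hence $u=2\arctan T$ is analytic and bounded. The second formula in \eqref{Tw} shows that $w$ is analytic and is $O(\sqrt n)$.

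\part*{Appendix B.}

{\bf 1. The integral \eqref{J}.} Along the curve $y^2=g^3-g$, $y>0$, differentiation gives
\[
W\,dy=d\Bigl(\frac{9y}g+\frac{2\ln g}y\Bigr)-\frac{8\,dg}{gy}.
\]
The expression in parentheses tends to $0$ as $y\to0$, and equals $9y^{1/3}+o(1)$ as $y\to\infty$. Substituting $t=g^{-2}$, we get
\[
J=8\int_1^\infty\frac{dg}{g\sqrt{g^3-g}}=4\int_0^1t^{-1/4}(1-t)^{-1/2}dt=\frac{16\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}.
\]
Since $\Gamma(1/4)\Gamma(3/4)=\sqrt2\,\pi$, this equals $\sqrt2\,\pi\varkappa$.
\smallskip

{\bf 2. The formulas \eqref{ends}.} Write $\lambda=\lambda_\delta$ and notice that $I=\av{|\sin x|^{-2/3}}$. As $\delta\to0$, the bound \eqref{wsize} gives
\[
1/\delta=I(\lambda^2/2)^{1/3}+O(1),\qquad L(\delta)=(\sqrt2+o(1))\,I(\lambda^2/2)^{-1/6}=(1+o(1))\sqrt{2I^3\delta}.
\]
This proves the first formula.

As $\delta\to1$, we have $\lambda\to0$. We compute the integrals in \eqref{defL} through distribution functions. First,
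\[
\frac1\delta-1=\frac2\pi\int_1^\infty\arcsin\frac\lambda{w\sqrt{2w-1}}\,dw=\lambda+O(\lambda^3).
\]
Next, for $x,t\in(0,\pi/2)$, the inequality $\vartheta(w_\lambda(x))>t$ is equivalent to $\sin x>2\lambda\sin^3(t/2)/\cos(t/2)$. Therefore
\[
L(\delta)=\frac2\pi\int_0^{\pi/2}\ln\frac{\cos(t/2)}{\lambda\sin^3(t/2)}\,dt+O(\lambda^2)
=\ln\frac4\lambda+\frac{8\mathsf G}\pi+O(\lambda^2).
\]
Here we used that the means of $\ln\cos$ and $\ln\sin$ over $(0,\pi/4)$ are $-\ln2+2\mathsf G/\pi$ and $-\ln2-2\mathsf G/\pi$. The second formula follows.

\end{document}
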